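\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title[A sharp condition for monostable transition fronts]{A sharp spectral condition for transition fronts of inhomogeneous monostable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a one-dimensional reaction-diffusion equation with an inhomogeneous monostable reaction has a transition front whenever $\la_0<c_*^2/2$. Here $\la_0$ is the top of the spectrum of the linearization at $u=0$ and $c_*$ is the uniform lower spreading speed. The constant $\frac12$ is optimal, and the reaction may be arbitrarily far from KPP. In particular, the condition $\la_0<2\inf_x f_u(x,0)$, known to suffice for KPP reactions, suffices without the KPP assumption. We also determine, up to one threshold value, which front-like solutions of the linearization with growth rate below $c_*^2/2$ are tails of time-increasing transition fronts.
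\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence of transition fronts for
\begin{equation}\label{eq}
u_t=u_{xx}+f(x,u),\qquad x\in\R,\quad u\in[0,1],
\end{equation}
where the reaction $f\ge0$ vanishes at $u=0,1$ and need not be periodic in $x$. As in \cite{BH,Shen}, a (right-moving) \emph{transition front} is an entire solution $u:\R^2\to[0,1]$ such that
\[
\lim_{x\to-\infty}u(t,x)=1,\qquad \lim_{x\to\infty}u(t,x)=0,\qquad
\sup_{t'\in\R}\operatorname{diam}\{x\,|\,\eps\le u(t',x)\le1-\eps\}<\infty
\]
for all $t\in\R$ and $\eps>0$. We write $X_u(t)$ for the rightmost point where $u(t,\cdot)=\frac12$, and call $u$ \emph{increasing} if $u_t>0$.

Our reactions will be monostable in the following sense.

\smallskip\noindent
{\bf Hypothesis (H).} \emph{$f$ is Lipschitz with constant $M$, $f(x,0)=f(x,1)=0$, and $f_0(u):=\inf_xf(x,u)>0$ for $u\in(0,1)$. The derivative $a(x):=f_u(x,0)$ exists, and}
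\begin{equation}\label{dini}
\int_0^1\frac{\omega(u)}u\,du<\infty,\qquad\text{\emph{where}}\qquad
\omega(u):=\sup_{x\in\R,\ 0<r\le u}\Big|\frac{f(x,r)}r-a(x)\Big|.
\end{equation}

\smallskip\noindent
Let $a_-:=\inf a\ge0$ and $a_+:=\sup a$, and let $\la_0\in[a_-,a_+]$ be the supremum of the spectrum of $\mathcal L:=\partial_{xx}+a(x)$. For each $\la>\la_0$, the equation $\mathcal L\phi=\la\phi$ has a unique solution $\phi_\la\in H^2(0,\infty)$ with $\phi_\la(0)=1$, and it is positive on $\R$ (see, e.g., \cite{ZKPP}). Then
\[
v_\la(t,x):=e^{\la t}\phi_\la(x)
\]
solves the linearized equation $v_t=\mathcal Lv$. By a \emph{$\la$-front} we mean an increasing transition front with
\begin{equation}\label{tail}
\lim_{x\to\infty}\frac{u(t,x)}{v_\la(t,x)}=1\qquad\text{for each }t\in\R.
\end{equation}

For the homogeneous reaction $f_0$, traveling fronts exist for all speeds $c\ge c_0$, where $c_0>0$ and $c_0\ge2\sqrt{a_-}$. Moreover \cite{AW}, for each $\theta\in(0,1)$ and all large $\ell$,
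\begin{equation}\label{AW}
\begin{gathered}
\text{the solution of $u_t=u_{xx}+f_0(u)$ with initial datum $\theta\chi_{[-\ell,\ell]}$}\\
\text{tends to $1$ as $t\to\infty$, uniformly on $\{|x|\le ct\}$ for each $c<c_0$.}
\end{gathered}
\end{equation}
In non-periodic media, fronts for ignition reactions were found in \cite{MRS,NR}. Zlato\v s \cite{ZGen} extended this to monostable reactions with a weakly unstable zero state, which in our setting means $a_+<c_0^2/4$. For KPP reactions, those with $f(x,u)\le a(x)u$, Nolen, Roquejoffre, Ryzhik, and Zlato\v s \cite{NRRZ} discovered that a localized inhomogeneity permits fronts if $\la_0<2a_-$ and destroys them if $\la_0>2a_-$. Zlato\v s \cite{ZKPP} then obtained $\la$-fronts for general KPP reactions and all $\la\in(\la_0,2a_-)$. Almost periodic KPP reactions were treated by Nadin and Rossi \cite{NaRo}.

The work closest to ours is that of Tao, Zhu, and Zlato\v s \cite{TZZ}. They consider Lipschitz $f$ with $f(x,1)=0$, $a>0$, and
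\begin{equation}\label{TZZhyp}
\begin{gathered}
a(x)g_0(u)\le f(x,u)\le a(x)g_1(u),\qquad \int_0^1\frac{g_1(u)-g_0(u)}{u^2}\,du<\infty,\\
g_j\in C^1([0,1]),\quad g_j(0)=g_0(1)=0,\quad g_j'(0)=1,\quad g_0'\le1\le g_1',\quad g_0>0\text{ on }(0,1).
\end{gathered}
\end{equation}
With $\nu:=\sup g_1(u)/u$, they construct a $\la$-front for each $\la\in(\la_0,2a_-)$ such that
\begin{equation}\label{TZZ}
\la\le2a_--\frac{2\sqrt{\nu-1}}{\sqrt\nu+\sqrt{\nu-1}}\,a_+ .
\end{equation}
If $a$ is not constant, this range is empty for large $\nu$, and then \cite{TZZ} produces no front.

We also recall a theorem of Nadin \cite{Nadin}. If \eqref{eq} has a transition front, then it has an increasing transition front $u_C$, called \emph{critical}, which is steeper than all others. In particular, if $u$ is a transition front and $u_C(t,x)=u(t',x)$, then $u_C(t,\cdot)\le u(t',\cdot)$ on $[x,\infty)$.

We will show that $\nu$ plays no role in the existence of fronts. What matters is a comparison of two speeds. The first is the \emph{uniform lower spreading speed} $c_*$. This is the supremum of all $c>0$ for which there are $\theta<1$ and $\ell<\infty$ such that, for every $y\in\R$, the solution of \eqref{eq} with initial datum $\theta\chi_{[y-\ell,y+\ell]}$ satisfies $u(t,y+ct)\ge\frac12$ for all $t\ge0$. From \eqref{AW} we have
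\[
2\sqrt{a_-}\le c_0\le c_*\le2\sqrt M.
\]
The second speed depends only on $a$. For $x<y$ let
\[
\gamma_\la(x,y):=\frac1{y-x}\ln\frac{\phi_\la(x)}{\phi_\la(y)}.
\]
Then $\la/\gamma_\la$ is the phase speed of $v_\la$ on $[x,y]$, and $1/\partial_\la\gamma_\la$ is its group speed. We define $s(\la)$ by
\[
\frac1{s(\la)}:=\liminf_{y-x\to\infty}\max\Big\{\frac{\gamma_\la(x,y)}\la,\ \partial_\la\gamma_\la(x,y)\Big\}.
\]
It turns out that $s$ is continuous and non-decreasing, and that in every medium
\begin{equation}\label{sbound}
s(\la)\le\sqrt{2\la}.
\end{equation}
Hence $\{\la>\la_0\,|\,s(\la)<c_*\}$ is an interval $(\la_0,\la_1)$, with $\la_1:=\la_0$ if it is empty, and
\[
\la_1\ge\tfrac12c_*^2\ge2a_-.
\]

\begin{theorem}\label{T1}
(i) Assume (H). If
\[
\la_0<\tfrac12c_*^2
\]
(in particular, if $\la_0<2a_-$), or more generally if $\la_0<\la_1$, then \eqref{eq} has an increasing transition front, and hence also a critical front.

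(ii) If (H) is replaced by the hypotheses \eqref{TZZhyp} of \cite{TZZ}, then the same conclusion holds whenever $\la_0<2a_-$, for any $\nu$.
\end{theorem}

Part (ii) is stated separately because \eqref{TZZhyp} does not quite imply \eqref{dini}. It does if, for instance, $g_0'$ and $g_1'$ are H\"older continuous.

Our second result identifies the $\la$ for which $\la$-fronts exist. Let us say that $v_\la$ \emph{overtakes} a transition front $u$ if
\[
\limsup_{t\to-\infty}\frac1{|t|}\ln v_\la(t,X_u(t))<0.
\]
For a traveling front in a homogeneous medium, this says that $v_\la$ is faster than $u$.

\begin{theorem}\label{T2}
Assume (H), $a_->0$, and $\la_0<\la_1$. There is $\la_*\in[\la_0,\la_1]$ with the following properties.

(i) A $\la$-front exists for each $\la\in(\la_0,\la_*)$, and for no $\la\in(\la_*,\la_1)$.

(ii) For $\la\in(\la_0,\la_1)$, we have $\la<\la_*$ if and only if $v_\la$ overtakes some increasing transition front. If there is $\theta<1$ such that each $f(x,\cdot)$ is non-increasing on $[\theta,1]$, then $\la<\la_*$ if and only if $v_\la$ overtakes $u_C$.

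(iii) If $f(x,u)\le\nu a(x)u$ for all $x,u$, then
\[
\la_*\ge\Lambda_\nu:=2a_--\frac{2\sqrt{\nu-1}}{\sqrt\nu+\sqrt{\nu-1}}\,a_-,
\]
and $\la_*=\la_1$ when $\nu=1$.
\end{theorem}

{\it Remarks.} 1. The condition $\la_0<c_*^2/2$ cannot be relaxed, even to allow equality. For any $c>0$ and $\Lambda\ge c^2/2$ there is a KPP reaction satisfying (H), with $c_*=2\sqrt{a_-}=c$ and $\la_0=\Lambda$, which has no transition front. For $\Lambda>c^2/2$ this is due to \cite{NRRZ}, and an example with $a_+=2a_-$ and no front was found by Drewitz, Hanigk, and Hartung \cite{DHH}. We include a short proof, adapted from \cite{NRRZ}, that covers both cases.
\smallskip

2. If $a$ is periodic, then $\la_0<\la_1$ always holds, so fronts exist for every $f$ as in (H) with this $a$, periodic or not. If $a=a_-$ outside a bounded set, let $\kappa_\pm:=\frac12(c_*\pm\sqrt{c_*^2-4a_-}\,)$. Then $\la_0<\la_1$ is equivalent to $\la_0<c_*\kappa_+$. When $c_*=2\sqrt{a_-}$, this is the threshold $2a_-$ of \cite{NRRZ}. When $a_-=0$, it is $c_*^2$, the analog of the threshold of Graham, Lim, Ma, and Weber \cite{GLMW} for localized perturbations of ignition reactions.
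\smallskip

3. It can happen that $\la_*=\la_0<2a_-$, so Theorem \ref{T1} cannot be proved by constructing $\la$-fronts with $\la<2a_-$. Also, $\Lambda_\nu$ is the best possible lower bound on $\la_*$ in terms of $\nu$ and $a_-$.
\smallskip

4. Under \eqref{TZZhyp} alone, $\la$-fronts exist for all $\la\in(\la_0,2a_-)$ with $\la\le\Lambda_\nu$. That is, $a_+$ can be replaced by $a_-$ in \eqref{TZZ}.
\smallskip

5. We do not decide whether $\la$-fronts exist for $\la=\la_*$ or $\la\ge\la_1$. Nor do we claim that $\la_0<\la_1$ is necessary for each individual $f$.
\smallskip

Remarks 1--4 are proved at the end of Section \ref{S3}.

The fronts in \cite{TZZ,ZKPP} are trapped between functions of $v_\la$, which forces them to move with $v_\la$. We instead bound the tail of a solution relative to its own current position, wherever that is. The tool for this is the following lemma. Its point is that nothing is assumed about $u$ behind the line $x=bt$ except $0\le u\le1$.

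\begin{lemma}\label{L}
Assume (H), and let $\la>\la_0$ and $b>s(\la)$. There is $C$, the same for all spatial translates of $f$, such that the following holds. Let $t_0\in[-\infty,0)$ and let $u\in[0,1]$ solve \eqref{eq} on $(t_0,0]\times\R$. Suppose that
\[
\omega(u(t,x))\le\eps(t)\quad\text{for }x\ge bt,\qquad E:=\int_{t_0}^0\eps(t)\,dt<\infty,
\]
with $\eps$ continuous and bounded. Suppose also that either

(a) $t_0>-\infty$, $u$ is continuous up to $t=t_0$, and $u(t_0,\cdot)$ is a constant (possibly zero) multiple of $\phi_\la$ on $[bt_0,\infty)$; or

(b) $t_0=-\infty$ and $u(0,\cdot)/\phi_\la$ is bounded on $[0,\infty)$.

\noindent Then $u(0,x)\le Ce^{2E}\phi_\la(x)$ for all $x\ge0$.
\end{lemma}

Several of our ingredients are borrowed. The lemma is proved by the classical argument that follows sign changes backward in time (see, e.g., \cite{Matano}), applied to barriers of the form $v_\la-v_\mu$, which appear in \cite{NRRZ}. The inequality behind \eqref{sbound} is a counterpart, outside the spectrum, of one of Deift and Simon \cite{DS}. Obtaining bounded width by comparing the leading edge with the reaction zone is the strategy of \cite{ZGen}. The super-solutions in Section \ref{S3} are of Fife--McLeod type \cite{FM}; similar ones are used in \cite{GLMW}.

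\section{Proof of Theorem \ref{T1}(i) (using Lemma \ref{L})}\label{S2}

Throughout, $C$ and $\eta$ denote positive constants that may change from line to line. They depend on $f$ and on fixed parameters such as $\la$. In Sections \ref{S2}, \ref{S4}, and \ref{S5} they are the same for all spatial translates of $f$, so we may move the origin (and renormalize $\phi_\la$) freely. We set $f(x,u):=0$ for $u>1$, and $P:=\partial_t-\mathcal L$.

\subsection*{The linearized equation}
The function $m_\la:=-\phi_\la'/\phi_\la$ satisfies $m_\la'=m_\la^2-(\la-a)\ge m_\la^2-(\la-a_-)$. As in \cite{ZKPP}, since $m_\la$ does not blow up in either direction,
\begin{equation}\label{m}
m_\la^2\le\la-a_-.
\end{equation}
For $\la,\mu>\la_0$ define
\begin{equation}\label{rho}
\rho_{\la,\mu}(x):=\int_x^\infty\frac{\phi_\la(y)\phi_\mu(y)}{\phi_\la(x)\phi_\mu(x)}\,dy
=\int_x^\infty\exp\Big(-\int_x^y(m_\la+m_\mu)\Big)dy .
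\end{equation}
Let $\chi$ vanish on $(-\infty,x-1]$, equal $1$ on $[x,\infty)$, and be linear in between. Then
\[
(\la-\la_0)\int(\chi\phi_\la)^2\le\int\big[((\chi\phi_\la)')^2+(\la-a)(\chi\phi_\la)^2\big]=\int(\chi')^2\phi_\la^2\le C\phi_\la(x)^2.
\]
Together with \eqref{m} and the Cauchy--Schwarz inequality, this gives $C^{-1}\le\rho_{\la,\mu}\le C$. Differentiating \eqref{rho} we obtain
\begin{equation}\label{ident}
2m_\la=\frac1{\rho_{\la,\la}}+(\ln\rho_{\la,\la})'.
\end{equation}
Hence
\begin{equation}\label{decay}
e^{-\sqrt\la\,(y-x)}\le\frac{\phi_\la(y)}{\phi_\la(x)}\le Ce^{-\eta(y-x)}\qquad\text{for }x\le y.
\end{equation}
Integrating $(\phi_\la'\phi_\mu-\phi_\mu'\phi_\la)'=(\la-\mu)\phi_\la\phi_\mu$ over $[x,\infty)$ yields
\begin{equation}\label{wr}
m_\mu-m_\la=(\mu-\la)\rho_{\la,\mu}.
\end{equation}
The constants in these bounds are locally uniform in $\la,\mu$. Inserting \eqref{wr} into \eqref{rho} shows that $\rho_{\la,\mu}$ is locally Lipschitz in $(\la,\mu)$, uniformly in $x$, and that
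\begin{equation}\label{mono}
\rho_{\la,\mu'}\le(1-\eta)\rho_{\la,\mu}\qquad\text{if }\mu<\mu',\text{ with }\eta=\eta(\la,\mu,\mu')>0.
\end{equation}

Thus $\gamma_\la(x,y)$ and $\partial_\la\gamma_\la(x,y)$ are the averages of $m_\la$ and $\rho_{\la,\la}$ over $[x,y]$, and $s$ is continuous. The function $\partial_\la\gamma_\la$ decreases in $\la$, and so does $\gamma_\la/\la$ wherever it exceeds $\partial_\la\gamma_\la$. Hence $s$ is non-decreasing. Finally, \eqref{ident} and the Cauchy--Schwarz inequality give
\begin{equation}\label{DS}
2\gamma_\la(x,y)\,\partial_\la\gamma_\la(x,y)\ge1-\frac C{y-x},
\end{equation}
which proves \eqref{sbound}.

For $\la<\mu$ let $S_{\la,\mu}(x):=\int_0^x\rho_{\la,\mu}$. By \eqref{wr},
\begin{equation}\label{ratio}
\frac{v_\mu(t,x)}{v_\la(t,x)}=e^{(\mu-\la)(t-S_{\la,\mu}(x))}.
\end{equation}
We will often work in the domain
\[
D_{\la,\mu}:=\{t\le0,\ v_\mu\le v_\la\}=\big\{(t,x)\,\big|\,t\le\min\{0,S_{\la,\mu}(x)\}\big\}.
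\]
The definition of $s$ enters only through the next lemma.

\begin{lemma}\label{Ldich}
If $b>s(\la)$, then there is $\mu>\la$ such that $v_\la(t,x)\ge C^{-1}e^{\eta|t|}$ for all $(t,x)\in D_{\la,\mu}$ with $x\le bt$.
\end{lemma}

\begin{proof}
Fix $b'\in(s(\la),b)$. If $\mu$ is close to $\la$ and $\ell$ is large, then
\[
\max\{\la^{-1}\ln\phi_\la(x),\,|S_{\la,\mu}(x)|\}\ge|x|/b'\qquad\text{for }x\le-\ell.
\]
At the points in question we have $|S_{\la,\mu}(x)|\le|t|\le|x|/b$. So for $x\le-\ell$ the maximum is attained by its first argument, and $\ln v_\la(t,x)\ge\la(b/b'-1)|t|$. The remaining points form a bounded set, on which we use \eqref{decay}.
\end{proof}

\subsection*{Solutions with bounded width}
Solve $\varphi''+f_0(\varphi)=0$ to the right from the value $\frac12$ and slope $0$. The solution is concave and reaches $0$ after some distance $R$. This gives a non-increasing stationary sub-solution $\varphi$ of \eqref{eq}, equal to $\frac12$ on $(-\infty,-R]$ and to $0$ on $[0,\infty)$.

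Fix $\la\in(\la_0,\la_1)$, and $\delta_0\in(0,\frac14]$ with $\omega(\delta_0)\le\la$. Let $y\in\R$ and $k\ge0$ be such that $k\phi_\la\le\delta_0$ on $[y-R,\infty)$, and let $u$ solve \eqref{eq} with
\begin{equation}\label{data}
u(0,x)=\max\big\{\varphi(x-y),\ k\phi_\la(x)\chi_{[y-R,\infty)}(x)\big\}.
\end{equation}
On $[y-R,\infty)$ we have $(k\phi_\la)''+f(x,k\phi_\la)\ge(\la-\omega(\delta_0))k\phi_\la\ge0$, and near $y-R$ the maximum is attained by $\varphi$. So \eqref{data} is a continuous sub-solution, and $u_t\ge0$.

\begin{lemma}\label{Lwidth}
There is a non-decreasing function $Y$ with $Y(t+1)\le Y(t)+C$ such that for each $\eps>0$,
\begin{align}
u(t,x)&\le C\phi_\la(x)/\phi_\la(Y(t))&&\text{for }t\ge0,\ x\in\R,\label{up}\\
u(t,x)&\ge1-\eps&&\text{for }t\ge L_\eps,\ x\le Y(t)-L_\eps.\label{low}
\end{align}
The constants $C$ and $L_\eps$ do not depend on $y$ and $k$.
\end{lemma}

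\begin{proof}
Pick $s(\la)<b<c<c_*$ and let $\eta':=\eta(c-b)$, with $\eta$ from \eqref{decay}. Fix $\delta\in(0,\frac14)$ with $\omega(\delta)\le\eta'/4$, and let
\[
Y(t):=\max\{x\,|\,u(t,x)\ge\delta\}.
\]
Since multiples of $e^{(M+\la)t}\phi_\la(x)$ are super-solutions,
\begin{equation}\label{crude}
u(t,x)\le Ce^{(M+\la)t}\phi_\la(x)/\phi_\la(y).
\end{equation}
So $Y$ is finite and non-decreasing, and $y-R\le Y(0)\le y+C$.

If $u(t,x)\ge\delta$, then $u\ge\delta$ on $[t,\infty)\times\{x\}$. Comparison with the heat equation shows that after a bounded time, $u\ge\delta/2$ on an interval of any prescribed length centered at $x$. By \eqref{AW}, for any $\theta<1$ and $\ell$ there is therefore $T=T(\delta,\theta,\ell)$ such that
\begin{equation}\label{spread}
u(t,x)\ge\delta\quad\Longrightarrow\quad u\ge\theta\ \text{ on }[t+T,\infty)\times[x-\ell,x+\ell].
\end{equation}
The definition of $c_*$ now gives a constant $C_1$ with
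\begin{equation}\label{Yspeed}
Y(t')\ge Y(t)+c(t'-t)-C_1\qquad\text{for }t'\ge t\ge0.
\end{equation}

Fix $\tau>0$, and let $K\ge1$ be the least number such that $u(t,x)\le K\phi_\la(x)/\phi_\la(Y(t))$ on $[0,\tau]\times\R$. It is finite by \eqref{crude}. Given $t_1\in(0,\tau]$, move the origin to the point $(t_1,Y(t_1)+C_1+R)$. In the new coordinates the initial time is $t_0=-t_1$, and \eqref{Yspeed} gives $Y(t)\le ct-R$ on $[t_0,0]$. In particular, $y\le ct_0\le bt_0$, so (a) in Lemma \ref{L} holds. For $x\ge bt$ we also have $u(t,x)\le\min\{\delta,CKe^{-\eta'|t|}\}$. Hence Lemma \ref{L} applies with
\[
E\le\int_0^\infty\omega\big(\min\{\delta,CKe^{-\eta'r}\}\big)dr
=\frac{\omega(\delta)}{\eta'}\ln\frac{CK}\delta+\frac1{\eta'}\int_0^\delta\frac{\omega(r)}r\,dr\le\frac14\ln K+C.
\]
Return to the original coordinates. The lemma, \eqref{decay}, and $u\le1$ yield
\[
u(t_1,x)\le CK^{1/2}\phi_\la(x)/\phi_\la(Y(t_1))\qquad\text{for all }x\in\R.
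\]
For $t_1=0$ this holds by \eqref{crude}. So $K\le CK^{1/2}$, with $C$ independent of $\tau$, and \eqref{up} follows.

From \eqref{up} and the super-solution above we get $Y(t+1)\le Y(t)+C$. Consequently, each $x\le Y(t-T)$ lies within distance $C$ of a point where $u(t-T,\cdot)\ge\delta$. Indeed, we can use either a point of $(-\infty,y-R]$ or $Y(t')$ for some $t'\le t-T$. Since $Y(t-T)\ge Y(t)-C(T+1)$, we obtain \eqref{low} from \eqref{spread}.
\end{proof}

Now let $u_n$ be time translates of such solutions, with initial times tending to $-\infty$, and assume that $Y_n(T)$ is bounded for some $T$. Then $Y_n(t)$ is bounded for each $t$. By parabolic regularity, a subsequence of $u_n$ converges locally uniformly to an entire solution $u$. By \eqref{up} and \eqref{low}, $u$ is a transition front and
\begin{equation}\label{steep}
u(t,x)\le C\phi_\la(x)/\phi_\la(X_u(t))\qquad\text{on }\R^2.
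\end{equation}
We have $u_t\ge0$, and $u$ is not stationary by \eqref{spread}. So $u_t>0$ by the strong maximum principle.

To finish the proof of Theorem \ref{T1}(i), take $k=0$ and $y=-n$, and translate in time so that $u_n(0,0)=\frac12$. This is possible by \eqref{low} and \eqref{Yspeed}. The initial times tend to $-\infty$ by \eqref{crude}, and $Y_n(0)$ is bounded by \eqref{up} and \eqref{low}. The limit is the desired front, and \cite{Nadin} then provides $u_C$. \qed

\smallskip
These $u_n$ do not depend on $\la$, so the front just constructed satisfies \eqref{steep} for every $\la\in(\la_0,\la_1)$.

\section{Proof of Theorem \ref{T2} (using Lemma \ref{L})}\label{S3}

In this section constants may also depend on the fronts under discussion. We start with a standard lower bound. Let $u$ be an entire solution, and let $\theta\in(0,1)$, $\beta,r\ge0$, and $\eps>0$. Assume that $f(y,w)\ge\alpha w$ whenever $w\le\theta$ and $y$ is within distance $\pi/(2\eps)$ of $[x,x+2\beta r]$. Then
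\begin{equation}\label{bump}
u(t+1+r,x+2\beta r)\ge\min\big\{\theta e^{-\pi\beta/(2\eps)},\ C^{-1}e^{(\alpha-\beta^2-\eps^2)r}u(t,x)\big\},
\end{equation}
with $C$ independent of $t,x,r$. To see this, apply the Harnack inequality between the times $t$ and $t+1$. Then compare $u(t+1+r',y)$, for $r'\in[0,r]$, with a multiple of
\[
e^{(\alpha-\beta^2-\eps^2)r'-\beta\xi}\cos(\eps\xi),\qquad \xi:=y-x-2\beta r'\in\big[-\tfrac\pi{2\eps},\tfrac\pi{2\eps}\big].
\]
This function solves $w_{r'}=w_{yy}+\alpha w$, and we take the multiple small enough that it starts below $u$ and stays below $\theta$. Since $a_->0$, for each $\theta<1$ we can use $\beta=0$ and some $\alpha=2\eps^2>0$ to get
\begin{equation}\label{grow}
u(t+1+r,x)\ge\min\{\theta,\,C^{-1}e^{\eta r}u(t,x)\}.
\end{equation}

\begin{lemma}\label{Lfront}
Let $u$ be a transition front, $X:=X_u$, $c<c_*$, and $\theta<1$.

(i) $c(t'-t)-C\le X(t')-X(t)\le C(t'-t+1)$ for $t'\ge t$.

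(ii) $u(t,x)\le Ce^{-\eta(x-X(t))}$.

(iii) If $u$ is increasing, then $u_t\ge C^{-1}u$ on $\{u\le\theta\}$.
\end{lemma}

\begin{proof}
Let $p_r$ be the heat kernel, and note that $u(t+r,\cdot)\le e^{Mr}p_r*u(t,\cdot)$. Since $u$ has bounded width, this gives the upper bound in (i), and the definition of $c_*$ gives the lower bound. By (i), $u(t+1+r,x)<\frac12$ when $x-X(t)>C(r+2)$, so (ii) follows from \eqref{grow}.

For (iii), fix $\theta'\in(\theta,1)$ and a point with $u(t,x)\le\theta$, and let $B:=\{y\,|\,u(t-1,y)\le\theta'\}$. By \eqref{grow} with a level above $\theta'$, there is $T$ such that $u(t-1-T,\cdot)\le\frac12u(t-1,\cdot)$ on $B$. Therefore
\[
u(t-1,y)\le2\int_1^{T+1}u_t(t-r,y)\,dr\qquad\text{for }y\in B.
\]
Comparing time translates of $u$ gives $u_t(t,\cdot)\ge e^{-Mr}p_r*u_t(t-r,\cdot)$, and $p_1\le\sqrt r\,p_r$ for $r\ge1$. Hence
\[
\int_Bp_1(x-y)u(t-1,y)\,dy\le Cu_t(t,x).
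\]
Let $d:=\operatorname{dist}(x,\R\setminus B)$. As $u(t-1,x)\le\theta$ and $u_x$ is bounded, $[x-d,x+d]\subseteq B$ contains an interval of length $C^{-1}$ on which $u(t-1,\cdot)\ge\theta$. So the last integral is at least $C^{-1}p_1(d)$, while the same integral over $\R\setminus B$ is at most $Cp_1(d)$. It follows that $u(t,x)\le e^M(p_1*u(t-1,\cdot))(x)\le Cu_t(t,x)$.
\end{proof}

Let $J$ be the set of $\la\in(\la_0,\la_1)$ for which $v_\la$ overtakes some increasing transition front. It is open by \eqref{ratio} and Lemma \ref{Lfront}(i). We say that $v_\la$ is \emph{bounded along} $u$ if $v_\la(t,X_u(t))$ stays bounded as $t\to-\infty$.

\medskip\noindent
{\bf Step 1.} \emph{Let $\mu\in(\la_0,\la_1)$, and let $v_\mu$ be bounded along a transition front $u$. Then there is $\mu'>\mu$ such that $D_{\mu,\mu'}$ lies to the right of $X_u(t)$ for $t\ll-1$. Moreover, $v_\la$ overtakes $u$ for each $\la\in(\la_0,\mu)$.}

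Pick $s(\mu)<b<c<c_*$, and let $\mu'$ be given by Lemma \ref{Ldich} for $\mu$ and $b$. For $t\ll-1$ we have $X_u(t)\le ct+C<bt$, so $v_\mu(t,bt)\le C$ by \eqref{decay}. Lemma \ref{Ldich} then shows that $(t,bt)\notin D_{\mu,\mu'}$, which proves the first claim. It also means that $S_{\mu,\mu'}(bt)<t$. Using \eqref{mono} and $\rho_{\mu,\mu'}\ge C^{-1}$, we get
\[
S_{\la,\mu}(X_u(t))\le S_{\mu,\mu'}(X_u(t))\le t-\eta|t|\qquad\text{for }t\ll-1.
\]
The second claim now follows from \eqref{ratio}.

In particular, $J=(\la_0,\la_*)$ for some $\la_*\in[\la_0,\la_1]$. This defines $\la_*$ and proves the first claim in (ii).

\medskip\noindent
{\bf Step 2.} \emph{If $\la\in(\la_0,\la_1)$ and a $\la$-front $u$ exists, then $\la\le\la_*$.}

Pick $s(\la)<b<c<c_*$ and move the origin to $(t_1,X_u(t_1))$. By Lemma \ref{Lfront}, we then have $u(t,x)\le Ce^{-\eta|t|}$ for $t\le0$ and $x\ge bt$. So Lemma \ref{L}(b) applies, with $E$ bounded independently of $t_1$. In the original coordinates it says that
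\[
\frac{u(t_1,x)}{v_\la(t_1,x)}\le\frac C{v_\la(t_1,X_u(t_1))}\qquad\text{for }x\ge X_u(t_1).
\]
Letting $x\to\infty$ and using \eqref{tail}, we see that $v_\la$ is bounded along $u$. Step 1 gives $(\la_0,\la)\subseteq J$.

\medskip\noindent
{\bf Step 3.} \emph{Let $\la\in J$, and let $v:=v_\la$ overtake an increasing front $U$. Then there are an increasing front $u$ satisfying \eqref{steep}, numbers $\mu>\la$ and $\eps>0$, and functions $\beta_\pm$ tending to $1$ as $t\to-\infty$, such that}
\begin{equation}\label{sandwich}
\beta_-(t)(v-v_\mu)\le u\le U((1+\eps)t,x)+\beta_+(t)v\qquad\text{\emph{for }}t\ll-1.
\end{equation}

Let $V(t,x):=U((1+\eps)t,x)$. If $t\le0$ and $V(t,x)\le\frac12$, then $x\ge X_U(t)-C(\eps|t|+1)$. So by \eqref{decay} we can fix $\eps>0$ small enough that
\begin{equation}\label{small}
v(t,x)\le Ce^{\eta t}\qquad\text{whenever }t\le0\text{ and }V(t,x)\le\tfrac12.
\end{equation}
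By Step 1, there is $\mu>\la$ such that the same bound holds on $D_{\la,\mu}$ for $t\ll-1$.

Fix a smooth $\zeta:[0,1]\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. For a non-decreasing $\beta_+(t)\in[1,2]$, let
\[
\bar u:=V+\beta_+(t)\zeta(V)v,\qquad \mathcal N:=\bar u_t-\bar u_{xx}-f(x,\bar u).
\]
We have $V_t-V_{xx}-f(x,V)=\eps U_t((1+\eps)t,x)$, so $\mathcal N\ge0$ where $V\ge\frac12$. The functions $V_t$, $V_x$, $V_{xx}$, and $v_x/v$ are bounded. Hence Lemma \ref{Lfront}(iii) gives $\mathcal N\ge C^{-1}\eps V-Cv$ where $V\le\frac12$. So there is $N$, independent of $\beta_+$, such that $\mathcal N\ge0$ wherever $V\ge Nv$.

At the remaining points, \eqref{small} gives $\bar u\le(N+2)v\le C_2e^{\eta t}$ for some $C_2$. We take $C_2$ so large that also $v\le C_2e^{\eta t}$ on $D_{\la,\mu}$ for $t\ll-1$. For $t\ll-1$ we have $\zeta(V)=1$ near these points, and so
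\[
\mathcal N\ge\beta_+'v+[f(x,V)-aV]-[f(x,\bar u)-a\bar u]\ge\big[\beta_+'-2(N+2)\omega(C_2e^{\eta t})\big]v.
\]
Let $I(t):=\int_{-\infty}^t\omega(C_2e^{\eta r})\,dr$, which is finite by \eqref{dini}, and set
\[
\beta_+:=1+2(N+2)I,\qquad\beta_-:=e^{-I}.
\]
Then there is $T<0$ such that for $t\le T$, $\bar u$ is a super-solution and $\underline u:=\beta_-\max\{v-v_\mu,0\}$ is a sub-solution.

Let $u_n$ start at time $-n$ from the datum \eqref{data}, with $k\phi_\la=v(-n,\cdot)$ and with $y=y_n$ such that $y_n-R$ is the rightmost point where $v(-n,\cdot)=\delta_0$. On $(-\infty,y_n]$ we have $v(-n,\cdot)\ge C^{-1}$. So for large $n$, at time $-n$,
\[
\underline u=0\le u_n\le\tfrac12<V\le\bar u\qquad\text{on }(-\infty,y_n].
\]
On $(y_n,\infty)$ we have $\underline u\le u_n=v=\min\{v,\frac14\}\le\bar u$ at that time. Hence $\underline u\le u_n\le\bar u$ for $t\in[-n,T]$. This, \eqref{up}, and \eqref{low} show that $Y_n(T)$ is bounded. As in Section \ref{S2}, a subsequence converges to the required front $u$.

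\medskip\noindent
{\bf Step 4.} \emph{A $\la$-front exists for each $\la\in J$.}

First apply Step 3 to some $\la'\in(\la,\la_*)$, and call the resulting front $U$. Comparing \eqref{steep} with the lower bound in \eqref{sandwich} as $x\to\infty$, we see that $v_{\la'}$ is bounded along $U$. So $v_\la$ overtakes $U$ by Step 1. Also, \eqref{steep} for $\la'$ shows that $U(t,x)/\phi_\la(x)\to0$ as $x\to\infty$, for each $t$.

Now apply Step 3 to $\la$ and this $U$, and let $w:=u/v_\la$. By \eqref{sandwich},
\[
\Delta(t):=\limsup_{x\to\infty}|w(t,x)-1|\to0\qquad\text{as }t\to-\infty.
\]
On any strip $[t,t']\times\R$, the function $w$ is bounded by \eqref{steep}, and
\[
|w_t-w_{xx}+2m_\la w_x|\le\omega(u)w.
\]
The right-hand side tends to $0$ uniformly as $x\to\infty$. So for any $\eps>0$ and large $x_0$, the maximum principle gives
\[
|w(r,x)-1|\le\Delta(t)+\eps(1+r-t)+Ce^{C(r-t)-(x-x_0)}\qquad\text{on }[t,t']\times[x_0,\infty).
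\]
Hence $\Delta$ is non-increasing. Therefore $\Delta\equiv0$, which is \eqref{tail}. Together with Step 2, this proves (i).

\medskip\noindent
{\bf Step 5.} \emph{The second claim in (ii).}

Assume that each $f(x,\cdot)$ is non-increasing on $[\theta,1]$, with $\theta\ge\frac12$. We must show that if $v_\la$ overtakes an increasing front $U$, then it overtakes $u_C$. Given $\eps\in(0,1)$ and $\tau\in\R$, let
\[
V(r,x):=U(\tau+(1+\eps)r,x),\qquad\bar u:=V+\eps'(1-\zeta(V)).
\]
If $\eps'\in(0,\frac14)$ is small, depending on $\eps$ but not on $\tau$, then $\bar u$ is a super-solution. This is clear where $V\le\frac14$. It follows from Lemma \ref{Lfront}(iii) where $\frac14\le V\le\theta$, and from the monotonicity of $f$ where $V\ge\theta$.

Choose $\ell$ so that $U(\tau,\cdot)\ge1-\eps'$ on $(-\infty,X_U(\tau)-\ell\,]$ for all $\tau$. Suppose that $t<0$ and $X_{u_C}(t)\le x_0:=X_U(\tau)-\ell$. Then $u_C(t_1,x_0)=U(\tau,x_0)$ for some $t_1\ge t$. By criticality,
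\[
u_C(t,\cdot)\le u_C(t_1,\cdot)\le U(\tau,\cdot)\qquad\text{on }[x_0,\infty).
\]
Since $\bar u(0,\cdot)\ge1$ on $(-\infty,x_0]$, we obtain $u_C(t+r,\cdot)\le\bar u(r,\cdot)$ for $r\ge0$. Taking $r=-t$ yields
\[
X_{u_C}(0)\le X_U(\tau-(1+\eps)t)+C.
\]
This is false for $\tau=(1+\eps)t-T$ with $T$ large and fixed. So for all $t<0$,
\[
X_{u_C}(t)\ge X_U((1+\eps)t-T)-\ell\ge X_U(t)-C\eps|t|-C_\eps,
\]
with $C$ independent of $\eps$. For small $\eps$, this and \eqref{decay} prove the claim.

\medskip\noindent
{\bf Step 6.} \emph{Proof of (iii).}

Let $U$ be the front from Theorem \ref{T1}(i). For $t_0<0$, set $w:=A\,v_\la/v_\la(t_0,X_U(t_0))$, with $A$ large and independent of $t_0$. If $\nu=1$ and $\la\in(\la_0,\la_1)$, then $w$ is a super-solution, and $U(t_0,\cdot)\le w(t_0,\cdot)$ by \eqref{steep}. Evaluating at $(0,X_U(0))$ shows that $v_\la$ is bounded along $U$. So $\la_*=\la_1$ by Step 1.

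Now let $\nu>1$ and $\la\in(\la_0,\Lambda_\nu)$. Since $\Lambda_\nu=a_-[1+(\sqrt\nu-\sqrt{\nu-1})^2]$, the number $\alpha:=\la/a_--1$ lies in $(0,(\sqrt\nu-\sqrt{\nu-1})^2)$. By \eqref{m} we have $m_\la^2\le\alpha a$, so for $q\ge1$,
\[
(w^q)_t-(w^q)_{xx}\ge aF(q)w^q,\qquad F(q):=q-\alpha q(q-1).
\]
With $p:=(1+\alpha)/(2\alpha)$, we have $F(p)=(1+\alpha)^2/(4\alpha)>\nu$ and $1<F\le F(p)$ on $(1,p]$. Pick $\mu\in(\la,\la_1)$, and use \eqref{wr} to choose $q\in(1,p)$ with $qm_\la\le m_\mu$. Pick $\delta>0$ with $\omega(\delta)\le a_-(F(q)-1)$, and then $\eps>0$ with $F(p)(1-\eps/\delta)\ge\nu$. Let $h:=\eps w^q+w^p$.

Where $h\le\delta$, we have $h_t-h_{xx}\ge aF(q)h\ge f(x,h)$. Where $\delta\le h\le1$, we have $w^p\ge(1-\eps/\delta)h$, and so $h_t-h_{xx}\ge\nu ah\ge f(x,h)$. Thus $\min\{h,1\}$ is a super-solution. For large $A$ it lies above $U$ at time $t_0$, by \eqref{steep} for $\mu$ and by $qm_\la\le m_\mu$. As before, $v_\la$ is bounded along $U$, and $\la_*\ge\la$. \qed

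\subsection*{Proofs of the remarks}
For Remark 1, we can assume $c=2$ after scaling. Let $f(x,u)=a(x)g(u)$, where $g$ is smooth and concave, $g(u)=u$ on $[0,\frac12]$, and $g(1)=0$. Let $a$ be Lipschitz and non-decreasing, equal to $1$ on $(-\infty,0]$ and to $\Lambda\ge2$ on $[1,\infty)$. Then $\la_0=\Lambda$, and $c_*=2$ (let $y\to-\infty$ in the definition of $c_*$).

Suppose that $u$ is a transition front. By Lemma \ref{Lfront}(ii), $u(0,x)\le Ce^{-\eta x}$. Apply \eqref{bump} at $x_0:=1+\pi/\eta$, with $\alpha=2$, $\beta=\eta$, $\eps=\eta/2$, and $r=-t-1$. This gives
\[
u(t,x_0)\le Ce^{\mu t}\quad\text{for all }t,\qquad\mu:=2+\tfrac34\eta^2.
\]
Next apply \eqref{bump} at $x\le0$, with $\alpha=1$, $\beta=\sqrt{\mu-1}>1$, and $r=(x_0-x)/(2\beta)$. We get $u(t,x)\le Ce^{\mu t-\beta'x}$, where $\beta':=\beta+\eps^2/(2\beta)$. For small $\eps$ we have $c':=\mu/\beta'>2$. Since $u\le u^{1/\beta'}$, it follows that $u\le Ce^{c't-x}$ for $x\le0$. The comparison principle on $[t_0,\infty)\times(-\infty,0]$ now yields
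\[
u(t,x)\le Ce^{(c'-2)t_0}e^{2t-x}+Ce^{c't+x}.
\]
Letting $t_0\to-\infty$ gives $u(t,-\infty)=0$, a contradiction.

For Remark 2, if $a$ is periodic, then $\gamma_\la(x,y)$ converges as $y-x\to\infty$ to the Floquet exponent $\gamma(\la)$, which tends to $0$ as $\la\downarrow\la_0$. By \eqref{DS}, $s(\la)\le2\gamma(\la)$. If $a=a_-$ outside a bounded set, let $\kappa:=\sqrt{\la-a_-}$. Then $m_\la\to\kappa$ and $\rho_{\la,\la}\to1/(2\kappa)$ as $|x|\to\infty$. So $s(\la)=\min\{\la/\kappa,2\kappa\}$, which is less than $c_*$ exactly when $\kappa<\kappa_+$, that is, when $\la<c_*\kappa_+$.

For Remark 3, keep the last setting, with $a_->0$. By Lemma \ref{Lfront}(i), $v_\la$ can overtake a front only if $\la/\kappa>c_*$. Hence $\la_*\le\max\{\la_0,c_*\kappa_-\}$. Take $f=a(x)g(u)$, where $g$ is smooth with $g'(0)=1$ and minimal speed greater than $2$. Then $c_*\kappa_-$ is below $2a_-$ by an amount depending only on $g$ and $a_-$. So $\la_*=\la_0$ once $\la_0<2a_-$ is close to $2a_-$. Next take homogeneous $f\le\nu a_-u$ with $f'(0)=a_-$ and with $c_0$ approaching $2\sqrt{\nu a_-}$. Then $c_*\kappa_-$ approaches $\Lambda_\nu$.

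For Remark 4, the construction in \cite{TZZ} gives a $\la$-front whenever $(\phi_\la')^2\le\alpha a\phi_\la^2$ with $\alpha<1$ and $\alpha\le(\sqrt\nu-\sqrt{\nu-1})^2$. By \eqref{m}, one can take $\alpha=\la/a_--1$.

\section{Proof of Lemma \ref{L}}\label{S4}

We use one space dimension through the following form of the sign-change argument.

\begin{lemma}\label{Ltop}
Let $Z$ be continuous on $[t_1,0]$, and let $Q:=\{(t,x)\,|\,t_1\le t\le0,\ x\ge Z(t)\}$. For $j=1,\dots,n$, let $p_j$ be bounded and continuous on $Q$. Assume that $(p_j)_t-(p_j)_{xx}\le Cp_j$ in $\Omega_j:=\{p_j>0\}$, off the parabolic boundary of $Q$. Assume also that $\Omega_j\cap\Omega_{j+1}=\emptyset$ for $j<n$, and that $\Omega_1$ does not meet the side $\{x=Z(t)\}$. If $(0,x_j)\in\Omega_j$ with $x_1<\dots<x_n$, then there are $x_1'<\dots<x_n'$ with $(t_1,x_j')\in\Omega_j$.
\end{lemma}

\begin{proof}
By the maximum principle, each component of $\Omega_j$ meets the side or the bottom of $Q$. So there is a path in $\Omega_1$ that joins $(0,x_1)$ to a point $(t_1,x_1')$ and avoids the side. The component of $\Omega_2$ containing $(0,x_2)$ is disjoint from this path. It can therefore meet neither the side nor the part of the bottom to the left of $x_1'$. Hence it contains a path to some $(t_1,x_2')$ with $x_2'>x_1'$. Now continue inductively.
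\end{proof}

Let $\mu$ be from Lemma \ref{Ldich}, and let $D:=D_{\la,\mu}$. The key point is that
\[
z:=u+v_\la>0
\]
almost solves the linearized equation on all of $D$, even where $u$ is not small. Indeed, $Pz=f(x,u)-au$. For $x\ge bt$ this gives $|Pz|\le\eps(t)z$. At the points of $D$ with $x\le bt$, Lemma \ref{Ldich} gives $|Pz|\le M\le Ce^{\eta t}z$. Hence
\[
|Pz|\le I'(t)z\quad\text{on }D,\qquad I(t):=\int_{t_0}^t\big(\eps(r)+Ce^{\eta r}\big)dr\le E+C.
\]
Consequently, if $\psi$ is any linear combination of the functions $v_\alpha$, then $p=e^{-I}\psi-z$ and $p=z-e^{I}\psi$ both satisfy the differential inequality in Lemma \ref{Ltop} on $D\cap\{p>0\}$.

By \eqref{decay} and \eqref{ratio}, we have $z(0,1)\le C$ and $(v_\la-v_\mu)(0,1)\ge C^{-1}$. So we can fix $A\le Ce^E$ such that
\begin{equation}\label{A}
z(0,1)<Ae^{-I(0)}(v_\la-v_\mu)(0,1).
\end{equation}
It suffices to find a constant $C_0$ with
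\begin{equation}\label{goal}
z(0,x)\le C_0Ae^{I(0)}v_\la(0,x)\qquad\text{for }x>1,
\end{equation}
because for $x\in[0,1]$ the lemma follows from $u\le1$.

\medskip\noindent
{\bf Case (a).} Consider $z/v_\la$ on the half-line $D\cap\{t=t_0\}$. It is constant where $x\ge bt_0$, and by Lemma \ref{Ldich} it lies in $[1,C]$ where $x\le bt_0$. By continuity, there is a constant $C_0\ge1$ such that the ratio of any two of its values is at most $C_0$.

Suppose that \eqref{goal} fails. Apply Lemma \ref{Ltop} on $D\cap\{t\ge t_0\}$ to the disjoint sets
\[
\Omega_1:=\{z<Ae^{-I}(v_\la-v_\mu)\},\qquad\Omega_2:=\{z>C_0Ae^Iv_\la\}.
\]
The first one misses the side, where $v_\la=v_\mu$. We obtain two points on the bottom, one with $z/v_\la<A$ and one with $z/v_\la>C_0A$. This contradicts the choice of $C_0$.

\medskip\noindent
{\bf Case (b).} We show \eqref{goal} with $C_0=1$. Suppose that it fails at some $x_2>1$. Choose $\alpha_1\in(\la_0,\la)$ close to $\la$, then $\alpha_1<\alpha_2<\alpha_3<\la$, and then a small $\kappa>0$. Let $\psi_1:=v_{\alpha_1}-v_\mu-\kappa v_{\alpha_2}$. By \eqref{A} and continuity, these choices can be made so that
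\[
(0,1)\in\Omega_1:=\{z<Ae^{-I}\psi_1\},\qquad(0,x_2)\in\Omega_2:=\{z>Ae^Iv_{\alpha_1}\}.
\]
By \eqref{ratio}, $\psi_1/v_{\alpha_1}$ increases in $x$ from $-\infty$ to $1$. So $D':=\{t\le0,\ \psi_1\ge0\}$ has the form $\{t\le0,\ x\ge Z(t)\}$ with $Z$ continuous. Also, $D'\subseteq D_{\alpha_1,\mu}\subseteq D$ by \eqref{mono}. We consider all the sets $\Omega_j$ as subsets of $D'$.

On $D'$ we have $\kappa v_{\alpha_2}\le v_{\alpha_1}$, that is, $t-S_{\alpha_1,\alpha_2}(x)\le C$. For $x\le0$, \eqref{mono} then gives
\[
t-S_{\alpha_1,\alpha_3}(x)\le t+(1-\eta)(C-t)\le\eta t+C.
\]
For $x\ge0$ the left-hand side is at most $t$. Hence by \eqref{ratio},
\begin{equation}\label{v3}
v_{\alpha_3}\le Ce^{\eta t}v_{\alpha_1}\qquad\text{on }D'.
\end{equation}
(From here on the constants may depend on $u$.) Fix $A'>0$ with $A'v_{\alpha_3}\le Av_{\alpha_1}$ on $D'$. By (b), we have $z(0,x)/\phi_{\alpha_3}(x)\to0$ as $x\to\infty$. So there are $x_3>x_2$ and $\kappa'>0$ such that
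\[
(0,x_3)\in\Omega_3:=\{z<A'e^{-I}(v_{\alpha_3}-\kappa'v_{\alpha_1})\}.
\]
The set $\Omega_2$ is disjoint from $\Omega_1$ and $\Omega_3$, and $\Omega_1$ misses the side of $D'$. By Lemma \ref{Ltop}, $\Omega_3$ contains points with every negative time coordinate. But \eqref{v3} shows that $v_{\alpha_3}-\kappa'v_{\alpha_1}<0$ on $D'$ for $t\ll-1$. This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{T1}(ii)}\label{S5}

Now $0<a_-\le\la_0<2a_-$, so $f_0\ge a_-g_0>0$ on $(0,1)$. Since $g_0(u)\le u\le g_1(u)$, we have
\[
|f(x,u)-a(x)u|\le G(u):=a_+(g_1(u)-g_0(u)),
\]
where $G$ is non-decreasing and $\int_0^1G(u)u^{-2}du<\infty$. In Section \ref{S2} with $k=0$, condition \eqref{dini} was used only to prove \eqref{up}. It therefore suffices to prove \eqref{up} for one $\la>\la_0$ and one choice of the level $\delta$ in the definition of $Y$. We do so with non-linear barriers, in the spirit of \cite{TZZ,ZKPP}.

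Fix $\la_0<\la<\mu$ with $2(\mu-a_-)\le\la$, which is possible because $\la_0<2a_-$. Let $\kappa:=\sqrt{\mu-a_-}$. By \eqref{m} and \eqref{rho}, $\rho_{\la,\mu}\ge1/(2\kappa)$. So at the points of $D:=D_{\la,\mu}$ with $x\le0$ we have
\[
\ln v_\la\le\Big(\kappa-\frac\la{2\kappa}\Big)|x|\le0.
\]
Together with \eqref{decay}, this shows that $v_\la\le C$ on $D$.

Pick $p>1$ with $p(\la-a_-)<a_-$. For $r\in(0,\frac14]$ let
\[
H(r):=C_1\Big[r\int_0^r\frac{G(2\xi)}{\xi^2}\,d\xi+r^pW(r)\Big],\qquad W(r):=\int_r^{1/2}\frac{G(2\xi)}{\xi^{p+1}}\,d\xi .
\]
Then $H(r)=o(r)$ as $r\to0$, by dominated convergence. Also, $r^pW(r)\ge p^{-1}(1-2^{-p})G(2r)$ because $G$ is non-decreasing. If $w$ is a positive multiple of $v_\la$, then wherever $w\le\frac14$,
\begin{align*}
P[H(w)]&=a\,(wH'(w)-H(w))-m_\la^2w^2H''(w)\\
&=C_1(p-1)\big[(a-pm_\la^2)w^pW(w)+m_\la^2G(2w)\big]\ge G(2w),
\end{align*}
provided $C_1$ is large. Let $C_0:=e^{R\sqrt\la}$ and
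\[
\underline\psi:=A(v_\la-v_\mu)-H(Av_\la),\qquad\bar\psi:=C_0Av_\la+H(C_0Av_\la).
\]
Fix $A>0$ so small that $C_0Av_\la\le r_0$ on $D$, where $r_0\le\frac14$ is such that $H(r)\le r$ on $(0,r_0]$, and so small that $\underline\psi(0,1)\ge C^{-1}A$. Then on $D$, $\bar\psi$ is a super-solution of \eqref{eq}, and $\underline\psi$ is a sub-solution where it is positive. Fix $\delta<\min\{\frac14,C^{-1}A\}$.

Let $u$ have the initial datum \eqref{data} with $k=0$. Given $t_1>0$, move the origin to $(t_1,Y(t_1))$, so that the initial time is $t_0=-t_1$. Then $u(0,1)<\delta<\underline\psi(0,1)$. Suppose that $u(0,x)>\bar\psi(0,x)$ for some $x>1$. We apply Lemma \ref{Ltop} on $D\cap\{t\ge t_0\}$ to $p_1=\underline\psi-u$ and $p_2=u-\bar\psi$. It gives $x'<x''$ with
\[
\varphi(x'-y)<Av_\la(t_0,x')\le\tfrac14,\qquad\varphi(x''-y)>C_0Av_\la(t_0,x'')>0.
\]
Both points then lie in $(y-R,y)$. Hence \eqref{decay} yields
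\[
\varphi(x''-y)\le\varphi(x'-y)<Av_\la(t_0,x')\le C_0Av_\la(t_0,x''),
\]
a contradiction. So $u(0,x)\le2C_0A\phi_\la(x)$ for $x>1$. In the original coordinates, this together with $u\le1$ and \eqref{decay} is \eqref{up}. \qed

\end{document}
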